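# On surfaces with $p_g=q=2$ and $K^2=7$: twisted one-forms, moduli and the fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every minimal surface of general type with $p_g=q=2$ and $K^2=7$ carries a non-zero holomorphic one-form twisted by a non-trivial torsion line bundle. We deduce that no such surface is infinitesimally rigid, and that each one moves in a positive-dimensional family unless the fixed part of its canonical pencil is of a special numerical type. For $K^2\ge 7$ we also bound the degree of the Albanese map in terms of the fundamental group.

## 1. Introduction

Minimal surfaces of general type with $\chi(\mathcal O_S)=1$ are classified when $q\ge 3$. For $p_g=q=2$ one has $4\le K_S^2\le 9$, and the published results are as follows.

Penegini and Polizzi [PP13] described the component of the moduli space formed by the Chen–Hacon surfaces, which have $K_S^2=5$. They asked whether other components exist and whether the degree of the Albanese map can be bounded. Du, Jiang and Zhang [DJZ23] answered these questions for $K_S^2=5$ and $6$ by a complete classification.

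For $K_S^2=7$ there is a three-dimensional family with Albanese degree $3$ [PiPo17], and there are three two-dimensional families with Albanese degree $2$ [R18, PePi20]. For $K_S^2=8$ there exist rigid surfaces [PRR20]. A list of the known components is given in [AC23].

This paper concerns arbitrary surfaces with $K_S^2=7$. We make no assumption on the Albanese surface, on the Albanese map or on the ampleness of $K_S$. Our first result addresses the question of whether rigid examples can already occur for this value.

**Theorem A.** *Let $S$ be a minimal surface of general type with $p_g=q=2$ and $K_S^2=7$. Then $H^1(S,T_S)\neq 0$. Moreover, the moduli space has positive dimension at $[S]$, except possibly when the fixed part of $|K_S|$ contains a nef divisor $D$ with $(D^2,K_SD)=(0,2)$ or $(1,3)$.*

The proof uses *twisted one-forms*, that is, sections of $\Omega^1_S\otimes P$ with $P\in \mathrm{Pic}^0(S)$ non-trivial. Set
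$$t(S):=\sum_{P\in \mathrm{Pic}^0(S),\ P\neq\mathcal O_S} h^0(S,\Omega^1_S\otimes P).$$
In [DJZ23, Section 4] the Index Theorem is used to show that twisted one-forms exist when $K_S^2\geq 8$. That argument does not apply to $K_S^2=7$.

**Theorem B.** *Let $S$ be as in Theorem A, and let $d$ be the degree of its Albanese map. Then $t(S)\ge 1$. If $t(S)=1$, with twisting line bundle $\rho$, then one of the following holds:*

*(a) $d=2$, and $\mathrm{Alb}(S)$ has a polarization of type $(1,2)$;*

*(b) $d\ge 4$, the order of $\rho$ is $3$, $4$ or $6$, and $H_1(S,\mathbb Z)$ is torsion-free.*

The starting point is the Fourier–Mukai description of the Tschirnhausen bundle, due to Chen and Hacon [CH06]. We observe that bilinear forms on such a bundle have an automatic symmetry. Applied to the trace forms of the canonical pencil, this symmetry produces an involution of $S$, which the Lefschetz formulae then rule out.

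The last result is topological.

**Theorem C.** *Let $S$ be a minimal surface of general type with $p_g=q=2$ and $K_S^2\geq 7$, whose Albanese map is surjective of degree $d$. Put $\pi=\pi_1(S)$ and $\Gamma=\ker(\pi\to\pi_1(\mathrm{Alb}(S)))$. Then the commutator subgroup of $\pi/[\pi,\Gamma]$ is finite, and its order $m$ satisfies*
$$d^{\,K_S^2-6}\ \big|\ m^2 .$$

These results fall short of a classification for $K_S^2=7$, and they give no absolute bound for $d$. In particular, we do not answer the following questions.

- Does case (b) of Theorem B occur?
- Can the exception in Theorem A be removed?

Section 2 collects preliminaries, and Section 3 proves the symmetry of bilinear forms. Theorems B, A and C are proved in Sections 4, 5 and 6, respectively.

**Notation and conventions.** We work over $\mathbb C$. Except in Section 6, $S$ is a minimal surface of general type with $p_g=q=2$ and $K_S^2=7$. We write $\alpha\colon S\to A$ for its Albanese map, $\widehat A=\mathrm{Pic}^0(A)=\mathrm{Pic}^0(S)$ and $V=H^0(S,\Omega_S^1)$. The group of numerically trivial line bundles is $\mathrm{Pic}^\tau(S)$. Its elements are endowed with their unitary flat connections, so twisted holomorphic forms are closed.

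If $\mathcal P$ is the normalized Poincaré bundle, we denote by
$$\Psi(G)=Rp_{A*}(\mathcal P\otimes p_{\widehat A}^*G)$$
the Fourier–Mukai equivalence from $D^b(\widehat A)$ to $D^b(A)$ [Mu81]. Composing $\alpha$ with a translation tensors the inverse transform of a direct image $R\alpha_*(\cdot)$ by an element of $\mathrm{Pic}^0(\widehat A)$, and every element arises in this way.

## 2. Preliminaries

### 2.1 Twisted one-forms

For $P\in\mathrm{Pic}^\tau(S)$, Hodge symmetry and Serre duality give
$$h^0(\Omega^1_S\otimes P)=h^1(P^{-1})=h^1(\omega_S\otimes P).$$

**Lemma 2.1.** *The following hold.*

*(i) The map $\alpha$ is surjective.*

*(ii) Only finitely many $P\in\mathrm{Pic}^\tau(S)$ satisfy $H^1(S,P)\ne0$, and they are all torsion.*

*(iii) If $\eta$ is a non-zero twisted one-form and $0\ne\omega\in V$, then $\eta\wedge\omega\neq0$.*

*Proof.* By Arakelov's inequality, a minimal surface fibred in curves of genus $g\geq2$ over a curve of genus $b$ satisfies $K^2\ge 8(g-1)(b-1)$. Hence $S$ has no fibration over a curve of genus at least $2$. This proves (i).

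By [Be92], a positive-dimensional component of the locus in (ii) would then come from a fibration $S\to B$ over an elliptic curve with at least two multiple fibres. Let $m_i$ be their multiplicities and $g$ the genus of the general fibre. By adjunction $m_i$ divides $g-1$, so $g\geq 3$.

Choose a Galois cover of $B$ branched exactly at the corresponding points, with orders $m_i$. The normalized base change is étale over $S$, and Arakelov's inequality for it yields
$$K_S^2\ge 4(g-1)\sum_i\Big(1-\frac1{m_i}\Big)\ge 8,$$
a contradiction. Isolated points of the locus are torsion by [Si93], so (ii) follows.

Let $\eta$ be twisted by $P$. Since $P^{-1}$ is an isolated point of the locus, the complex
$$0=H^0(P^{-1})\xrightarrow{\ \wedge\bar\omega\ }H^1(P^{-1})\xrightarrow{\ \wedge\bar\omega\ }H^2(P^{-1})$$
is exact in the middle [GL91, Section 3]. Conjugating, we obtain (iii). $\square$

### 2.2 The Tschirnhausen complex

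Write $\alpha_*\omega_S=\mathcal O_A\oplus\mathcal F$. By duality and Grauert–Riemenschneider vanishing,
$$R\alpha_*\mathcal O_S=\mathcal O_A\oplus\mathcal E,\qquad \mathcal E=R\mathcal Hom(\mathcal F,\mathcal O_A).$$

We use the following result of Pareschi and Popa, recalled in [DJZ23, Section 2.1]. Suppose that a sheaf $\mathcal M$ on $A$ satisfies $H^2(\mathcal M\otimes P)=0$ for all $P\in\widehat A$, and $H^1(\mathcal M\otimes P)=0$ for all but finitely many $P$. Then
$$R\mathcal Hom(\mathcal M,\mathcal O_A)=\Psi(G),\quad\text{with $G$ torsion-free of rank }\chi(\mathcal M). \tag{1}$$

By Lemma 2.1 this applies to $\mathcal F$, which has $\chi(\mathcal F)=1$. As shown in [CH06, Section 3] and [DJZ23, Section 4], one obtains
$$\mathcal E=\Psi(L\otimes\mathcal I_Z),$$
where $L$ is ample and $Z$ is a finite subscheme of $\widehat A$. Setting $\delta=h^0(L)$, we have
$$d=\delta+1-\ell(Z),\qquad c_1(\mathcal F)^2=2\delta . \tag{2}$$
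Moreover $\mathrm{End}(\mathcal E)=\mathrm{End}(L\otimes \mathcal I_Z)=\mathbb C$.

The minimal number of generators of $\mathcal I_Z$ at $P$ is $\dim\mathrm{Hom}(\mathcal E,P)=h^0(\mathcal F\otimes P)$. Thus $Z$ is supported exactly at the non-trivial $P$ with $H^0(\Omega^1_S\otimes P)\neq0$.

**Lemma 2.2.** *If $t(S)=0$, then $Z$ is empty. If $t(S)=1$, then $Z$ is a reduced point and $d=\delta$. If $t(S)=0$, or if $t(S)=1$ and $d\ge3$, then $\mathcal E$ is a vector bundle in degree $0$; in particular $R^1\alpha_*\mathcal O_S=0$.*

*Proof.* The case $t(S)=0$ is clear, so assume $t(S)=1$ and let $\rho$ be the support of $Z$.

The first cohomology sheaf of the Fourier–Mukai transform of $\mathcal F$ is $\mathcal Ext^1(L\otimes\mathcal I_Z,\mathcal O_{\widehat A})$, which has length $\ell(Z)$. By [GL91, Theorem 3.2], near $\rho$ this transform is represented by a complex with terms $H^i(\omega_S\otimes\rho)\otimes\mathcal O$ and linear differentials. In our case the complex is $\mathcal O^2\to\mathcal O$. Its cokernel is supported at a point, so the two linear forms are independent. Hence $\ell(Z)=1$, and (2) gives $d=\delta$.

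It follows that $\mathcal E$ is the evaluation complex $[\Psi(L)\to\rho]$, in degrees $0$ and $1$. Its cokernel $R^1\alpha_*\mathcal O_S$ is supported at the points $a\in A$ for which $\rho$ is a base point of $|L\otimes\mathcal P_a|$. This support is finite, so $|L|$ has no fixed curve and has at most $L^2=2\delta$ base points.

The base locus is invariant under the group of translations $K(L)$, which has order $\delta^2$. Therefore it is empty when $\delta\geq3$. $\square$

## 3. Computations on vector bundles

Let $G$ be a torsion-free sheaf of rank one on $\widehat A$ such that $E=\Psi(G)$ is a vector bundle in degree $0$. Put $G'=(-1)^*G$ and $E'=\Psi(G')=(-1)^*E$.

Given a pairing $b\colon E\otimes E'\to\mathcal O_A$, we pull it back by $-1$ and exchange the two factors. This gives a new pairing $b^\dagger\colon E\otimes E'\to\mathcal O_A$.

**Proposition 3.1.** *There is an isomorphism*
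$$\mathrm{Hom}(E\otimes E',\mathcal O_A)\cong H^0(\widehat A,G\otimes G)^\vee$$
*under which $\dagger$ corresponds to the exchange of the factors of $G\otimes G$. In particular, if $G$ is a line bundle, then $b^\dagger=b$ for every $b$.*

*Proof.* By Serre duality, the left-hand side is dual to $H^2(A,E\otimes E')$. Let $p\colon A\times\widehat A\times\widehat A\to\widehat A\times\widehat A$ be the projection. The Künneth and projection formulae give
$$R\Gamma(A,E\otimes E')=R\Gamma\big(\widehat A\times\widehat A,\ (G\boxtimes G')\otimes^{\mathbf L} Rp_*(\mathcal P_{12}\otimes\mathcal P_{13})\big).$$
By [Mu81] we have $Rp_*(\mathcal P_{12}\otimes\mathcal P_{13})\cong\mathcal O_\nabla[-2]$, where $\nabla=\{(x,-x)\}$. The derived restriction of $G\boxtimes G'$ to $\nabla$ is $G\otimes^{\mathbf L}G$. This is a sheaf, because $G$ is torsion-free and has a locally free resolution of length one. We obtain the required isomorphism.

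The operation $\dagger$ is induced by the automorphism
$$(a,x,y)\longmapsto(-a,-y,-x).$$
The induced map on $\widehat A\times\widehat A$ fixes $\nabla$ pointwise, and it acts on $(G\boxtimes G')|_\nabla=G\otimes G$ by exchanging the factors.

On the line bundle $R^2p_*(\mathcal P_{12}\otimes\mathcal P_{13})$ over $\nabla$, the automorphism acts by a constant. The fibre at $(0,0)$ is $H^2(A,\mathcal O_A)$, on which $-1$ acts trivially, so the constant is $1$. $\square$

Suppose now that $G$ is symmetric, and fix a linearization for the action of $-1$. It identifies $E'$ with $E$. The space $\mathrm{Hom}(E\otimes E,\mathcal O_A)$ then has two commuting involutions, transposition and $(-1)^*$, whose product is $\dagger$.

**Corollary 3.2.** *Let $L$ be symmetric, and let $G$ be either $L$ or $L\otimes\mathcal I_\rho$, where $\rho$ is a point of order $2$. Then every symmetric bilinear form on $E$ is invariant under $(-1)^*$.*

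*Proof.* For $G=L$ this is immediate from Proposition 3.1.

In the second case, choose linear coordinates $x,y$ centred at $\rho$ and a local generator $e$ of $L$. The sections of $G\otimes G$ which change sign under the exchange of factors are torsion. They form the line spanned by
$$xe\otimes ye-ye\otimes xe .$$
The involution $-1$ acts trivially on this line. Hence every form with $b^\dagger=-b$ is invariant under $(-1)^*$, and is therefore skew-symmetric.

Consequently a symmetric form has no component in this eigenspace. So it satisfies $b^\dagger=b$, that is, $(-1)^*b=b$. $\square$

## 4. Surfaces with at most one twisted one-form

Let $J$ be a generator of $\bigwedge^2V\subset H^0(\omega_S)$, and complete it to a basis $J,\theta_0$. Set $j=\theta_0/J$, and let
$$\Xi(T)\in\mathbb C(A)[T]$$
be the characteristic polynomial of $j$ for the extension $\mathbb C(S)/\mathbb C(A)$.

**Proposition 4.1.** *Assume $R^1\alpha_*\mathcal O_S=0$. Then there is no choice of origin in $A$ for which all the coefficients of $\Xi$ are even functions.*

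*Proof.* We first show that $\mathbb C(S)=\mathbb C(A)(j)$. The trace of $\theta_0$ is a holomorphic two-form on $A$, so the trace of $j$ is constant. As $j$ is not constant, $j\notin\mathbb C(A)$.

Let $Y$ be the normalization of $A$ in $\mathbb C(A)(j)$. The trace exhibits the Tschirnhausen bundle of $Y\to A$ as a non-zero direct summand of $\mathcal E$. Since $\mathrm{End}(\mathcal E)=\mathbb C$, this summand is all of $\mathcal E$, and the two fields coincide.

Suppose now that $\Xi$ has even coefficients. Then $-1$ extends to an involution of $\mathbb C(S)$ fixing $j$. As $S$ is minimal of general type, it comes from a biregular involution $\iota$. This involution fixes $J$ and $j$, hence acts trivially on $H^0(\omega_S)$. It acts as $-1$ on $H^1(S,\mathbb Q)$ and on $H^3(S,\mathbb Q)$.

Let $k$ be the number of isolated fixed points of $\iota$, and let $C$ be the smooth, possibly empty, fixed curve. The holomorphic Lefschetz formula reads
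$$\frac{k-K_SC}{4}=1+2+2=5 .$$

We have $b_2(S)=11$, and $\iota$ acts trivially on $\alpha^*H^2(A,\mathbb Q)$. Let $\nu$ be its trace on the orthogonal complement. This complement has dimension $5$, so $\nu$ is odd and $\nu\le 5$. The topological Lefschetz formula reads
$$k-K_SC-C^2=2+8+6+\nu .$$
Comparing the two formulae, we obtain $-C^2=\nu-4$. Thus $C^2$ is odd and $C^2\geq-1$.

On the other hand, $\alpha$ maps $C$ into the finite set $A[2]$, so every component of $C$ has negative self-intersection. The components are disjoint, so $C$ is irreducible and $C^2=-1$. By minimality, $C$ has positive genus. But then $R^1\alpha_*\mathcal O_S$ surjects onto $H^1(C,\mathcal O_C)\ne0$, a contradiction. $\square$

For $\tau\in\mathrm{Pic}^\tau(S)$ and $\theta\in H^0(\omega_S)$, consider the trace pairing
$$b_\theta\colon\alpha_*\tau^{-1}\otimes\alpha_*\tau\longrightarrow\omega_A\cong\mathcal O_A,\qquad b_\theta(v,w)=\mathrm{Tr}_\alpha(vw\,\theta).$$
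At the generic point, $b_J$ is non-degenerate and $b_{\theta_0}(v,w)=b_J(jv,w)$. Therefore
$$\Xi(T)=\frac{\det(Tb_J-b_{\theta_0})}{\det b_J}. \tag{3}$$

**Proposition 4.2.** *We have $t(S)\ne0$. If $t(S)=1$ and $d\geq3$, then $\rho$ does not have order $2$.*

*Proof.* Assume the contrary. By Lemma 2.2, $\mathcal E$ is a vector bundle. After composing $\alpha$ with a translation we may suppose that $L$ is symmetric, so that Corollary 3.2 applies to $\mathcal E$.

The space $\mathrm{Hom}(\mathcal E,\mathcal O_A)=H^0(\mathcal F)$ has dimension one. We choose the sign of the linearization of $\mathcal E$ so that $-1$ acts trivially on this space.

Take $\tau=\mathcal O_S$. Each $b_\theta$ is a symmetric form on $\mathcal O_A\oplus\mathcal E$. Its components are a constant, an element of $\mathrm{Hom}(\mathcal E,\mathcal O_A)$, and a symmetric form on $\mathcal E$. All three are invariant under $-1$. By (3), the coefficients of $\Xi$ are even, contradicting Proposition 4.1. $\square$

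**Proposition 4.3.** *If $t(S)=1$ and $d\geq3$, then $H_1(S,\mathbb Z)$ is torsion-free.*

*Proof.* Otherwise there is a torsion line bundle $\tau\notin\mathrm{Pic}^0(S)$. By Lemma 2.1 we may apply (1) to $\alpha_*(\omega_S\otimes\tau^{\pm1})$. This gives
$$R\alpha_*\tau^{-1}=\Psi(L_1\otimes\mathcal I_{Z_1}),\qquad R\alpha_*\tau=\Psi(L_2\otimes\mathcal I_{Z_2}).$$
Both complexes have the same Chern character as
$$R\alpha_*\mathcal O_S=\Psi\big(\mathcal O_{0}\oplus (L\otimes\mathcal I_Z)\big).$$
Hence $L_1$ and $L_2$ are numerically equivalent to $L$, and $\ell(Z_i)=\ell(Z)-1=0$.

Composing $\alpha$ with a translation tensors $L_1$ and $L_2$ by the same element of $\mathrm{Pic}^0(\widehat A)$. This group is divisible, so we may arrange that $L_2\cong(-1)^*L_1$. Proposition 3.1 then gives $b_\theta^\dagger=b_\theta$ for all $\theta$.

Transposition does not change determinants, so (3) shows that $\Xi$ has even coefficients. This contradicts Lemma 2.2 and Proposition 4.1. $\square$

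*Proof of Theorem B.* By Proposition 4.2 we have $t(S)\geq1$. Assume $t(S)=1$, so that $d=\delta$. If $d=2$, then $c_1(\mathcal F)^2=4$ by (2), and we are in case (a).

Let $d\geq3$. The non-trivial unitary characters of $\pi_1(A)$ with non-zero first cohomology on $S$ are exactly $\rho$ and $\rho^{-1}$. They are torsion, and this set is stable under Galois conjugation. Hence $\rho$ has order $2$, $3$, $4$ or $6$. Proposition 4.2 excludes order $2$, and Proposition 4.3 gives the statement on $H_1(S,\mathbb Z)$.

It remains to exclude $d=3$. In that case $\mathcal F$ is a vector bundle of rank $2$ with $c_1^2=6$ and $\chi=1$, so $c_2=2$. It is nef, being a quotient of the ample bundle $\Psi(L)^\vee$.

By the theory of triple covers [M85, CE96], $S$ is birational to an integral divisor $Y\subset\mathbb P(\mathcal F)$ of class $3\xi-c_1(\mathcal F)$, where $\xi$ is the tautological class, and $\omega_Y=\mathcal O_Y(\xi)$. Pluricanonical forms on $S$ give sections of the powers of the nef line bundle $\omega_Y$. Therefore
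$$K_S^2\le\xi^2\big(3\xi-c_1(\mathcal F)\big)=2c_1^2-3c_2=6,$$
a contradiction. $\square$

## 5. The moduli space

Let $W\subset H^0(\Omega_S^1\otimes\omega_S)$ be the span of the images of the multiplication maps
$$H^0(\Omega^1_S\otimes P)\otimes H^0(\omega_S\otimes P^{-1})\longrightarrow H^0(\Omega^1_S\otimes\omega_S),$$
where $P$ runs over the torsion line bundles in $\widehat A$. Taking $P=\mathcal O_S$, we see that $W$ contains the four-dimensional space $W_0=V\otimes H^0(\omega_S)$.

By Riemann–Roch and Serre duality,
$$h^1(T_S)=h^0(\Omega^1_S\otimes\omega_S)-4. \tag{4}$$

**Lemma 5.1.** *The moduli space has dimension at least $\dim W-4$ at $[S]$.*

*Proof.* We use the Kodaira principle, in the form proved by Clemens and Manetti [Cl05, Ma04]. On a compact Kähler manifold $X$, obstructions to deformations lie in the kernel of the contraction map
$$H^2(T_X)\to\mathrm{Hom}\big(H^0(\Omega^1_X),H^2(\mathcal O_X)\big).$$
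Moreover, the Kuranishi space is the zero locus of a germ of map $H^1(T_X)\to O$, where $O\subset H^2(T_X)$ is the span of the obstructions.

Let $X\to S$ be the cyclic étale cover defined by $P$. Deformations of $S$ lift to $X$, compatibly with obstruction classes. So an obstruction $o\in H^2(T_S)$ contracts to zero in $H^2(S,P)$ with every section of $\Omega^1_S\otimes P$. Thus $o$ annihilates $W$ under Serre duality, and
$$\dim\mathrm{Def}(S)\ge h^1(T_S)-\big(h^2(T_S)-\dim W\big)=\dim W-4 .$$
The map from $\mathrm{Def}(S)$ to the moduli space has finite fibres, so the lemma follows. $\square$

*Proof of Theorem A.* If $W\neq W_0$, both assertions follow from (4) and Lemma 5.1. Assume therefore that $W=W_0$. We shall find the divisor $D$, and also a section of $\Omega^1_S\otimes\omega_S$ outside $W_0$.

By Theorem B there is a non-zero $\eta\in H^0(\Omega_S^1\otimes\rho)$, where $\rho\in\widehat A$ is non-trivial of finite order $N$. Since $\chi(\omega_S\otimes\rho^{-1})=1$ and $H^2(\omega_S\otimes\rho^{-1})=0$, there is a non-zero $\theta\in H^0(\omega_S\otimes\rho^{-1})$. By assumption,
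$$\theta\,\eta=J\,\omega_1+\theta_0\,\omega_2\qquad\text{for some }\omega_1,\omega_2\in V .$$
By Lemma 2.1 (iii), the forms $\omega_1$ and $\omega_2$ are linearly independent. Let $u=J/\theta$, a meromorphic section of $\rho$. Then
$$\eta=u\,(\omega_1+j\,\omega_2). \tag{5}$$

*The divisor $D$.* Write $\mathrm{div}(u)=D'-D$, where $D$ and $D'$ are effective and have no common component. They are numerically equivalent, hence nef. They are non-zero because $\rho$ is non-trivial.

Wedging (5) with $\omega_1$ and $\omega_2$, we see that $uJ$ and $u\theta_0$ are holomorphic. So $D$ is contained in the fixed part of $|K_S|$. The form $J/u=\theta$ is holomorphic too, whence
$$D+D'\le \mathrm{div}(J). \tag{6}$$
It follows that $1\le K_SD\le3$. We also have $0\le 7D^2\le(K_SD)^2$ and $D^2\equiv K_SD \pmod 2$. The only possibilities are $(D^2,K_SD)=(0,2)$ and $(1,3)$.

*A fifth section.* The closed form $du/u$ has simple poles exactly along the support of $D+D'$. By (6), $J\,du/u$ is a holomorphic section of $\Omega_S^1\otimes\omega_S$. Suppose that it belongs to $W_0$, that is,
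$$du/u=\omega+j\,\omega'\qquad\text{with }\omega,\omega'\in V .$$
Then $\omega'\neq0$, because $du/u$ has poles. Differentiating gives $dj\wedge\omega'=0$. So there is a fibration $f\colon S\to B$, over a curve of positive genus, from which both $j$ and $\omega'$ are pulled back.

On a general fibre of $f$, the form $du/u$ restricts to $\omega$ and so is holomorphic. Thus the rational function $u^N$ is constant on that fibre. It follows that $du$ and $d(uj)$ are both proportional to $\omega'$, say
$$du=\lambda_1\omega',\qquad d(uj)=\lambda_2\omega' .$$

Write $\omega'\wedge\omega_i=c_iJ$ with $c_i\in\mathbb C$. Since $\eta$ is closed, (5) yields $c_1\lambda_1+c_2\lambda_2=0$. Hence $c_1u+c_2uj$ is a flat section of $\rho$, and it vanishes because $\rho$ is non-trivial. But then
$$\omega'\wedge\eta=(c_1u+c_2uj)\,J=0,$$
contradicting Lemma 2.1 (iii).

Therefore $h^0(\Omega^1_S\otimes\omega_S)\geq5$, and (4) gives $H^1(S,T_S)\neq0$. $\square$

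## 6. The Albanese degree and the fundamental group

*Proof of Theorem C.* The extension $1\to\Gamma\to\pi\to\pi_1(A)\to1$ gives the exact sequence
$$H_2(\pi,\mathbb Z)\to H_2(A,\mathbb Z)\to\Gamma/[\pi,\Gamma]\to H_1(\pi,\mathbb Z).$$
The kernel of the last map is the commutator subgroup of $\pi/[\pi,\Gamma]$. Moreover, $H_2(S,\mathbb Z)$ surjects onto $H_2(\pi,\mathbb Z)$. So this commutator subgroup is the cokernel of $\alpha_*\colon H_2(S,\mathbb Z)\to H_2(A,\mathbb Z)$. The cokernel is finite, since it is killed by $d$.

Let $H$ be the unimodular lattice $H^2(S,\mathbb Z)/\mathrm{torsion}$, which has rank $18-K_S^2$. Let $\Lambda_0=\alpha^*H^2(A,\mathbb Z)$, and let $\Lambda$ be its saturation in $H$. By duality, $[\Lambda:\Lambda_0]=m$.

The form on $\Lambda_0$ is $d$ times a unimodular form of rank $6$. Hence $\Lambda^\vee/\Lambda$ is a subquotient of $(\mathbb Z/d)^6$, of order $d^6/m^2$.

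Since $H$ is unimodular and $\Lambda$ is primitive, $\Lambda^\vee/\Lambda$ is isomorphic to the discriminant group of $\Lambda^\perp$. The lattice $\Lambda^\perp$ has rank $12-K_S^2$, so this group is generated by $12-K_S^2$ elements. As it is also killed by $d$, its order $d^6/m^2$ divides $d^{\,12-K_S^2}$. Equivalently, $d^{\,K_S^2-6}$ divides $m^2$. $\square$

In particular, every prime factor of $d$ divides $m$, and $d$ itself divides $m$ when $K_S^2\ge 8$.
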